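\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}

\title{\textbf{On the Szeg\H{o}--Weinberger problem and the symmetry of Neumann eigenfunctions for the $p$-Laplacian in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the first nontrivial eigenvalue of the Neumann problem
\[-\Delta_pw=\mu|w|^{p-2}w\ \text{ in }\Omega\subset\mathbb{R}^2,\qquad \partial_\nu w=0\ \text{ on }\partial\Omega,\]
for all $1<p<\infty$. When $\Omega$ is a disc, we show that the eigenfunction is unique up to rotations and constant factors, is odd across a diameter, and is monotone in the perpendicular direction. We deduce that the disc is the only maximizer of this eigenvalue among centrally symmetric planar domains of given area.
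\end{abstract}

\noindent{\sl Keywords:} {\small $p$-Laplacian, Neumann eigenvalue, symmetry, rearrangement, sliding method.}

\vskip 0.2cm
\noindent{\sl AMS Subject Classification (2020):} {\small 35B06, 35J92, 35P15, 35P30.}

\tableofcontents

\section{Introduction}

This paper concerns the following eigenvalue problem in a bounded Lipschitz domain $\Omega\subset\mathbb{R}^2$, with $1<p<\infty$:
\begin{equation}\label{equation}
\left\{\begin{aligned}
-\div(|\nabla w|^{p-2}\nabla w)&=\mu|w|^{p-2}w&&\text{in }\Omega,\\
|\nabla w|^{p-2}\partial_\nu w&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Its first nontrivial eigenvalue, the reciprocal of the best constant in the $L^p$ Poincar\'e inequality, is
\begin{equation}\label{min}
\mu_p(\Omega)=\min\left\{\frac{\int_\Omega|\nabla w|^p}{\int_\Omega|w|^p}:\ w\in W^{1,p}(\Omega)\setminus\{0\},\ \int_\Omega|w|^{p-2}w=0\right\}.
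\end{equation}
We call the minimizers first eigenfunctions. The unit disc is denoted by $D$.

For $p=2$, Szeg\H{o} \cite{Sz} and Weinberger \cite{Wein} proved that the disc maximizes $\mu_2$ for given area. Both proofs start from the fact that the first eigenfunctions of $D$ are, up to rotation, multiples of $J_1(kr)\cos\theta$. For $p\neq2$ this leads to two questions. Is a first eigenfunction of the disc still odd across a diameter? Is the disc still the maximizer?

The second question has a positive answer in two limiting cases. Esposito-Kawohl-Nitsch-Trombetti \cite{EKNT} treated $p=\infty$. For $p=1$ and convex planar sets it is a conjecture of P\'olya, proved by Esposito-Ferone-Kawohl-Nitsch-Trombetti \cite{EFKNT}. For general $p$, Brasco-Nitsch-Trombetti \cite{BNT} found a sharp upper bound on convex sets, in terms of the diameter instead of the area. See also the survey \cite{KH}.

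As far as we know, the first question has been open for $p\ne2$. Variables do not separate, and the even and odd parts of an eigenfunction need not be eigenfunctions (the same obstruction is pointed out for other symmetric domains in \cite{X}). Symmetrization produces an axis of symmetry but says nothing about oddness, which can in fact fail for closely related inequalities. Gir\~ao-Weth \cite{GW} showed that the minimizers of $\|\nabla w\|_2/\|w\|_q$ among functions of mean zero in the disc are axially symmetric and monotone along the axis, that they are odd for $q$ near $2$, and that they are not odd for large $q$. The Dirichlet analogue of the question is raised in Anoop-Dr\'abek-Sasi \cite{ADS}, and related results are in \cite{BK,Bob}. We do not consider it here.

Our first result answers the first question for every exponent.

\begin{thm}\label{main result}
Let $1<p<\infty$ and let $w$ be a first eigenfunction of $D$. After a rotation,
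\[w(-x_1,x_2)=-w(x_1,x_2),\qquad w(x_1,-x_2)=w(x_1,x_2),\qquad \frac{\partial w}{\partial x_1}\geq0\quad\text{in }D,\]
and $w>0$ in $D\cap\{x_1>0\}$. Any two first eigenfunctions agree up to a rotation and a constant factor.
\end{thm}

In particular $\mu_p(D)$ is the first eigenvalue of the half disc with the Dirichlet condition on the diameter and the Neumann condition on the arc, and $w$ attains its extreme values at two antipodal boundary points. Theorem \ref{main result} also gives the Szeg\H{o}--Weinberger inequality for symmetric domains, with no convexity or topological assumption.

\begin{thm}\label{isoperimetric}
Let $1<p<\infty$ and let $\Omega\subset\mathbb{R}^2$ be a bounded Lipschitz domain with $\Omega=-\Omega$. Then
\[|\Omega|^{p/2}\mu_p(\Omega)\leq|D|^{p/2}\mu_p(D),\]
with equality only if $\Omega$ is a disc.
\end{thm}

We are not able to remove the central symmetry in Theorem \ref{isoperimetric}, nor to treat higher dimensions.

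The idea of the rearrangement step comes from K. Wang's work \cite{W} on the system $\Delta u=uv^2$, $\Delta v=vu^2$. There two competing components are rearranged on spheres towards opposite poles, and rigidity is obtained by finding directions of monotonicity and sliding along them. We apply the first idea to the competing pair $(w^+,w^-)$, and our proof also uses a form of sliding.

Section 2 contains known results and some simple consequences. The main technical difficulty is that the equation degenerates at critical points of $w$, where neither the strong comparison principle nor unique continuation is available. In Section 3 we show that the critical set does not disconnect the disc, which is enough for our purposes.

In Section 4 we rearrange $w^+$ and $w^-$ in opposite directions and find that $w$ is monotone along a rotation field. In Section 5 we show that it is also monotone in $x_1$.

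In Section 6 we compare $w$ with $\tilde w(x)=-w(-x_1,x_2)$, which has the same two monotonicity properties. We slide in three ways: by translations, by rotations, and by multiplication with constants. These show that each nodal domain of $w-\tilde w$ meets the boundary circle, the horizontal diameter and the vertical diameter, respectively. There is no room in the disc for two such domains of opposite signs, so $w=\tilde w$. Theorem \ref{isoperimetric} is proved in Section 7.

Throughout, $c$ and $C$ are positive constants which may depend on $p$ and on the eigenfunctions involved. We write $(r,\theta)$ for polar coordinates, $w_i=\partial w/\partial x_i$ and $w^\pm=\max\{\pm w,0\}$.

\section{Some preliminary results}

From now on $\mu=\mu_p(D)$, and an \emph{eigenfunction} means a first eigenfunction of $D$. Put
\[L(\xi)=\frac{|\xi|^p}{p},\qquad a(\xi)=|\xi|^{p-2}\xi,\qquad F(s)=\frac{\mu|s|^p}{p},\qquad f=F',\]
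\[Q(\varphi)=\int_DL(\nabla\varphi)-F(\varphi),\qquad\mathcal A=\Big\{\varphi\in W^{1,p}(D):\int_Df(\varphi)=0\Big\}.\]
Thus $Q\geq0$ on $\mathcal A$, and a nonzero $\varphi\in\mathcal A$ is an eigenfunction if and only if $Q(\varphi)=0$. We recall the elementary inequality
\begin{equation}\label{excess}
E(\xi,\eta):=L(\xi)-L(\eta)-a(\eta)\cdot(\xi-\eta)\geq c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.
\end{equation}
An eigenfunction is a bounded weak solution of \eqref{equation} (see for example \cite{BNT}). That is, with $\sigma=a(\nabla w)$,
\begin{equation}\label{weak}
\int_D\sigma\cdot\nabla\varphi=\int_Df(w)\varphi\qquad\text{for all }\varphi\in W^{1,p}(D).
\end{equation}

We need the following known facts.

\begin{thm}\label{known 1}
Let $w$ be an eigenfunction.
\begin{enumerate}
\item[(i)] {\rm(Lieberman \cite{Lie})} $w\in C^{1,\alpha}(\overline D)$ for some $\alpha>0$.
\item[(ii)] {\rm(Cianchi-Maz'ya \cite{CM}, for the Neumann problem in a convex domain with right hand side in $L^2$)} $\sigma\in W^{1,2}(D)$.
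\item[(iii)] {\rm(V\'azquez \cite{V})} If $w\geq0$ in a connected open set, then $w\equiv0$ or $w>0$ there. If $w>0$ in a ball $B\subset D$ and $w(y)=0$ at some $y\in\partial B$, then $\nabla w(y)\neq0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{known 2}
Let $U\subset\mathbb{R}^2$ be open and connected, let $M$ be a symmetric, locally bounded and locally uniformly elliptic matrix field in $U$, and let $h\in W^{1,2}_{loc}(U)$ be continuous.
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorem 8.18]{GT})} If $h\geq0$ and $-\div(M\nabla h)\geq0$, then $h>0$ or $h\equiv0$.
\item[(ii)] {\rm(Alessandrini \cite{Al})} If $-\div(M\nabla h)=Vh$ with $V\in L^q_{loc}(U)$, $q>1$, and $h$ vanishes on a nonempty open set, then $h\equiv0$.
\end{enumerate}
\end{thm}

Let
\[Z=Z(w)=\{x\in\overline D:\nabla w(x)=0\}.\]
Since $D\sigma=0$ a.e. on $\{\sigma=0\}$, the equation gives
\begin{equation}\label{null}
w=0\quad\text{a.e. on }Z.
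\end{equation}
Away from $Z$ the equation is nondegenerate, so $w\in C^2(\overline D\setminus Z)$ by Schauder theory. The matrix $A=D^2L(\nabla w)$ has eigenvalues comparable to $|\nabla w|^{p-2}$. Because $p-2>-1$ and $\nabla w\neq0$ there, $f'(w)\in L^q_{loc}(\overline D\setminus Z)$ for some $q>1$.

Let $X$ be the space of Lipschitz functions on $\overline D$ which vanish near $Z$. Outside $Z$ we have $A\nabla w_i=\partial_i\sigma$ and $\div\partial_i\sigma=-f'(w)w_i$. Hence
\begin{equation}\label{linearized}
\int_DA\nabla w_i\cdot\nabla\varphi-f'(w)w_i\varphi=\int_{\partial D}\varphi\,\partial_i\sigma\cdot\nu\qquad\text{for all }\varphi\in X.
\end{equation}
On $\partial D$ we have $\sigma\cdot x=0$. Differentiating this along the tangent vector $\nabla w$ gives
\begin{equation}\label{boundary}
\sum_{i=1}^2w_i\,\partial_i\sigma\cdot\nu=-|\nabla w|^p\qquad\text{on }\partial D\setminus Z.
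\end{equation}

If $\bar w$ is another eigenfunction, then $z=w-\bar w$ satisfies
\begin{equation}\label{difference}
-\div(M\nabla z)=f(w)-f(\bar w)=Vz.
\end{equation}
Here $M=\int_0^1D^2L(\nabla\bar w+t\nabla z)\,dt$ has eigenvalues comparable to $(|\nabla w|+|\nabla\bar w|)^{p-2}$, and $0\le V\leq C(|w|+|\bar w|)^{p-2}$. So in $D\setminus Z(w)$, and also in $D\setminus Z(\bar w)$, these coefficients satisfy the hypotheses of Theorem \ref{known 2}.

The arguments in the next lemma are adapted from \cite{CFG} and \cite{BNT}.

\begin{lem}\label{nodal}
Let $w$ be an eigenfunction. The sets $D\cap\{w>0\}$ and $D\cap\{w<0\}$ are connected, and $w$ changes sign on $\partial D$.
\end{lem}

\begin{proof}
By \eqref{weak}, $Q(w^\pm)=0$, and $Q(w1_U)=0$ for each component $U$ of $D\cap\{w\neq0\}$.

Assume that $D\cap\{w>0\}$ has two components $U_1\neq U_2$. For a suitable $b>0$, the function $W=w1_{U_1}-bw^-$ lies in $\mathcal A$. Since $Q(W)=0$, it is an eigenfunction, and hence $C^1$. Take a ball in $U_2$ which touches $\partial U_2$ at a point $y\in D$. By Theorem \ref{known 1}(iii), $\nabla w(y)\neq0$. So near $y$ the set $\{w>0\}$ is contained in $U_2$, and $W=-bw^-$. This is not differentiable at $y$, a contradiction. The same argument applies to $-w$.

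Next let $\lambda$ be the first Dirichlet eigenvalue of the $p$-Laplacian in $D$. Let $\psi$ be its positive, radially decreasing eigenfunction, extended by zero, and put $u=\psi(\cdot-e_1)$, $v=\psi(\cdot+e_1)$. Since $(x-e_1)\cdot x>0$ on $\partial D\setminus\{e_1\}$,
\[\int_D|\nabla u|^p-\lambda u^p=\int_{\partial D}u\,a(\nabla u)\cdot\nu<0.\]
The same holds for $v$. Moreover $uv=0$, and $u-v\in\mathcal A$ by symmetry. Thus $\mu<\lambda$. Since $Q(w^\pm)=0$, neither $w^+$ nor $w^-$ belongs to $W_0^{1,p}(D)$.
\end{proof}

\section{The critical set and unique continuation}

In this section $w$ is any eigenfunction. The estimates below are modeled on those of Damascelli-Sciunzi \cite{DS} for positive solutions of the Dirichlet problem.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[\chi_\delta=\chi(|\nabla w|/\delta)\in X.\]
As $\delta\downarrow0$, $\chi_\delta$ increases to $1$ outside $Z$.

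\begin{lem}\label{cutoff}
We have
\begin{equation}\label{second derivative}
\int_{D\setminus Z}\left(|\nabla w|^{2p-4}+|\nabla w|^{p-2}\right)|D^2w|^2<\infty,
\end{equation}
and consequently
\begin{equation}\label{cutoff error}
\lim_{\delta\to0}\int_D|\nabla w|^{p-1}|\nabla\chi_\delta|+|\nabla w|^p|\nabla\chi_\delta|^2=0.
\end{equation}
\end{lem}

\begin{proof}
The first term in \eqref{second derivative} is comparable to $|D\sigma|^2$, which is integrable. For $p\leq2$ it dominates the second term. For $p>2$, take $\varphi=\chi_\delta w_i$ in \eqref{linearized} and sum over $i$. We have $\sum_iw_iA\nabla w_i\cdot\nabla\chi_\delta\geq0$ because $\chi'\geq0$. Using \eqref{boundary} we get
\[\sum_i\int_D\chi_\delta A\nabla w_i\cdot\nabla w_i\leq\int_Df'(w)|\nabla w|^2\leq C.\]
Letting $\delta\to0$ proves \eqref{second derivative}.

The gradient $\nabla\chi_\delta$ is supported in $\{\delta\leq|\nabla w|\leq2\delta\}$, where it is bounded by $C|D^2w|/|\nabla w|$. So \eqref{cutoff error} follows by dominated convergence.
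\end{proof}

\begin{lem}\label{flux}
Let $O=D$, or, if $w$ is even in $x_2$, let $O=D\cap\{x_2>0\}$. If $U\subset O$ is open and $\partial U\cap O\subset Z$, then $\int_Uf(w)=0$.
\end{lem}

\begin{proof}
In both cases \eqref{weak} holds with $O$ in place of $D$ (in the second case, extend the test function evenly). The function $\chi_\delta1_U$ is $C^1$ in $O$ with bounded gradient. Therefore
\[\int_Uf(w)\chi_\delta=\int_U\sigma\cdot\nabla\chi_\delta.\]
Now let $\delta\to0$ and use \eqref{null} and \eqref{cutoff error}.
\end{proof}

\begin{prop}\label{connected}
The set $D\setminus Z$ is connected.
\end{prop}

\begin{proof}
Assume that it has two different components $U_1$ and $U_2$.

{\bf Step 1.} By Lemma \ref{flux}, $\int_{U_j}f(w)=0$. Hence $w$ changes sign in $U_j$ and has a zero there. Through this zero take a short closed segment $I_j\subset U_j$ along which $w$ has positive derivative. By Lemma \ref{nodal} we can join the positive ends of $I_1$ and $I_2$ by a path in $D\cap\{w>0\}$, and the negative ends by a path in $D\cap\{w<0\}$. This gives a loop $\gamma$ in $D$. There is a $t_0>0$ such that, for $0<t<t_0$, $\gamma$ meets $\{w=t\}$ exactly twice, once on each $I_j$, and both crossings are transversal.

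{\bf Step 2.} In $\{w>t_0/2\}\setminus Z$ the equation gives $c\leq|\div\sigma|\leq C|\nabla w|^{p-2}|D^2w|$. Thus
\[|D^2w|\leq C|\nabla w|^{p-2}|D^2w|^2\]
on this set, and the right hand side is integrable by \eqref{second derivative}. By the coarea formula there is a $t\in(t_0/2,t_0)$ with
\begin{equation}\label{level}
\int_{\{w=t\}\setminus Z}\frac{|D^2w|}{|\nabla w|}\,d\mathcal H^1<\infty.
\end{equation}

Let $\Gamma\subset U_1$ be the component of the one dimensional manifold $D\cap\{w=t\}\setminus Z$ which meets $I_1$. By \eqref{level}, $\log|\nabla w|$ has finite variation along $\Gamma$, so $\inf_\Gamma|\nabla w|>0$. It follows that $\Gamma$ is relatively closed in $D$. In other words, it is a properly embedded curve without endpoints. Since $D$ is simply connected, $\gamma$ crosses $\Gamma$ an even number of times. Hence $\Gamma$ meets $I_2\subset U_2$, a contradiction.
\end{proof}

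\begin{coro}\label{continuation}
If two eigenfunctions $w$ and $\bar w$ coincide and are nonzero on a nonempty open set, then $w\equiv\bar w$.
\end{coro}

\begin{proof}
By \eqref{null}, $D\setminus Z(w)$ is dense in $\{w\neq0\}$, so it meets this open set. By \eqref{difference}, Proposition \ref{connected} and Theorem \ref{known 2}(ii), $w=\bar w$ in $D\setminus Z(w)$, and hence in $\{w\neq0\}$. In the same way $w=\bar w$ in $\{\bar w\neq0\}$.
\end{proof}

\section{Rearrangement towards opposite poles}

The rearrangement in \cite[Section 4]{W} moves one component towards a pole and the other towards the opposite pole. We use its two point version, polarization (see \cite{BS,BWW}), which allows us to treat every eigenfunction.

For a unit vector $n$, let $H=D\cap\{x\cdot n>0\}$ and let $\rho$ be the reflection in $\{x\cdot n=0\}$. Define
\[w_H=\max\{w,w\circ\rho\}\ \text{ in }H,\qquad w_H=\min\{w,w\circ\rho\}\ \text{ in }D\setminus H.\]
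This moves $w^+$ into $H$ and $w^-$ out of $H$. It preserves the distributions of $w$ and of $|\nabla w|$. Hence $w_H$ is an eigenfunction whenever $w$ is.

\begin{prop}\label{rotation}
After a rotation, an eigenfunction $w$ is even in $x_2$, and
\[w_\theta\leq0\ \text{ in }\overline D\cap\{x_2>0\},\qquad w_\theta<0\ \text{ in }D\cap\{x_2>0\}\setminus Z.\]
\end{prop}

\begin{proof}
If $w(x)>w(\rho x)$ at some $x\in H$, then $w_H=w$ near $x$ and near $\rho x$. One of these two values is nonzero, so $w_H\equiv w$ by Corollary \ref{continuation}. Thus for each $n$, the function $w-w\circ\rho$ does not change sign in $H$.

Rotate so that $\int_Dw\,x=me_1$ with $m\geq0$. If $n\cdot e_1\geq0$, then
\[\int_H(w-w\circ\rho)\,x\cdot n=m\,n\cdot e_1\geq0,\]
and therefore $w\geq w\circ\rho$ in $H$. The choices $n=\pm e_2$ show that $w$ is even in $x_2$. The choices $n=(\sin\beta,-\cos\beta)$, $0<\beta<\pi$, show that $w$ is nonincreasing in $\theta\in[0,\pi]$.

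By the rotation invariance of the equation, $h=-w_\theta\geq0$ satisfies
\[-\div(A\nabla h)=f'(w)h\geq0\quad\text{in }D\cap\{x_2>0\}\setminus Z.\]
If $h$ vanishes at a point of this set, it vanishes nearby by Theorem \ref{known 2}(i). Then $w$ coincides with all its small rotations on an open set where $w\neq0$. By Corollary \ref{continuation}, $w$ is radial. This contradicts Lemma \ref{nodal}.
\end{proof}

\section{Existence of a direction of monotonicity}

In this section $w$ is an eigenfunction, rotated as in Proposition \ref{rotation}. For $\varphi\in X$ put
\[B(\varphi)=\int_DA\nabla\varphi\cdot\nabla\varphi-f'(w)\varphi^2.\]
We test this form with derivatives of $w$. For semilinear Neumann problems this idea goes back to Casten-Holland \cite{CH}. See also \cite{GW} for the semilinear counterpart of Proposition \ref{translation}.

\begin{lem}\label{stability}
If $\varphi\in X$ and $\int_Df'(w)\varphi=0$, then $B(\varphi)\geq0$.
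\end{lem}

\begin{proof}
Take $\psi\in X$ with $\int_Df'(w)\psi>0$, and let $w^{s,t}=w+s\varphi+t\psi$. The supports of $\varphi$ and $\psi$ are covered by finitely many balls, in each of which some directional derivative of $w^{s,t}$ is at least $c$ for all small $(s,t)$. Hence, on these supports, $|\nabla w^{s,t}|\geq c$ and $f'(w^{s,t})$ is bounded in $L^q$ for some $q>1$. By Vitali's theorem, near the origin
\[g(s,t)=\int_Df(w^{s,t})\ \text{ is }C^1\qquad\text{and}\qquad k(s,t)=Q(w^{s,t})\ \text{ is }C^2.\]

At the origin $g=g_s=0$ and $g_t>0$. So there is a function $t(s)=o(s)$ with $w^{s,t(s)}\in\mathcal A$. Since $k$ and $\nabla k$ vanish at the origin,
\[0\leq k(s,t(s))=\frac{s^2}{2}B(\varphi)+o(s^2).\qedhere\]
\end{proof}

\begin{prop}\label{translation}
We have $w_1\geq0$ in $\overline D$ and $w_1>0$ in $D\setminus Z$.
\end{prop}

\begin{proof}
On $\partial D$ the Neumann condition and Proposition \ref{rotation} give
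\begin{equation}\label{sign on boundary}
w_1=-w_\theta\sin\theta\geq0.
\end{equation}

{\bf Step 1.} Take $\varphi=\chi_\delta^2w_1^\pm$ in \eqref{linearized} with $i=1$, and $\varphi=\chi_\delta^2w_2$ with $i=2$. By \eqref{sign on boundary} and \eqref{boundary},
\begin{align*}
B(\chi_\delta w_1^-)&=\int_D(w_1^-)^2A\nabla\chi_\delta\cdot\nabla\chi_\delta,\\
B(\chi_\delta w_1^+)+B(\chi_\delta w_2)&=\int_D\left((w_1^+)^2+w_2^2\right)A\nabla\chi_\delta\cdot\nabla\chi_\delta-\int_{\partial D}\chi_\delta^2|\nabla w|^p.
\end{align*}
The integrals over $D$ tend to $0$ as $\delta\to0$, by \eqref{cutoff error}. By Lemma \ref{nodal}, $\int_{\partial D}|\nabla w|^p>0$. The function $f'(w)\chi_\delta w_2$ is odd in $x_2$, so $B(\chi_\delta w_2)\geq0$ by Lemma \ref{stability}. Hence we can fix a $\delta$ such that
\[B(\chi_\delta w_1^+)<0,\qquad\text{while}\qquad\lim_{\varepsilon\to0}B(\chi_\varepsilon w_1^-)=0.\]

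{\bf Step 2.} Assume $w_1^-\not\equiv0$. For small $\varepsilon$, the number $\int_Df'(w)\chi_\varepsilon w_1^-$ is positive, and it does not decrease as $\varepsilon\downarrow0$. So there are constants $b_\varepsilon$, bounded as $\varepsilon\to0$, such that
\[\varphi_\varepsilon=\chi_\delta w_1^+-b_\varepsilon\chi_\varepsilon w_1^-\]
satisfies $\int_Df'(w)\varphi_\varepsilon=0$. The two terms are nonzero on disjoint sets, so Lemma \ref{stability} gives
\[0\leq B(\varphi_\varepsilon)=B(\chi_\delta w_1^+)+b_\varepsilon^2B(\chi_\varepsilon w_1^-).\]
For small $\varepsilon$ this contradicts Step 1. Thus $w_1\geq0$.

{\bf Step 3.} Now $-\div(A\nabla w_1)=f'(w)w_1\geq0$ in the connected set $D\setminus Z$. So either $w_1>0$ there, or $w_1\equiv0$ in $\overline D$. In the second case $w$ is constant on $\partial D$ by \eqref{sign on boundary}, contrary to Lemma \ref{nodal}.
\end{proof}

\section{Comparison with the reflected eigenfunction}

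We keep the normalization of Section 5 and define
\[\tilde w(x_1,x_2)=-w(-x_1,x_2),\qquad z=w-\tilde w.\]
Then $\tilde w$ is an eigenfunction which also satisfies the conclusions of Propositions \ref{rotation} and \ref{translation}. The function $z$ is even in both variables. A \emph{nodal domain} of $z$ means a component of $\{z\neq0\}$ in the closed disc $\overline D$. The roles of $w$ and $\tilde w$ are symmetric, so it is enough to study nodal domains on which $z>0$.

\subsection{Sliding by translations and rotations}

The usual sliding method (see \cite{BN} and \cite[Section 8]{W}) relies on the strong comparison principle at a first contact point, which here could be a critical point. We use an integral version instead. It is based on the conservation law associated with the motion, and is related to the calibration in \cite{AAC}.

\begin{prop}\label{sliding}
Every nodal domain of $z$ meets $\partial D$ and meets $\{x_2=0\}$.
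\end{prop}

\begin{proof}
Let $G$ be a nodal domain on which $z>0$. If the statement fails then, since $z$ is even in $x_2$, we may assume that one of the following cases holds. In each case we choose a vector field $T$ and an open set $O$.
\begin{enumerate}
\item[(a)] $G\cap\partial D=\emptyset$. We take $T=e_1$ and $O=D$.
\item[(b)] $G\subset\{x_2>0\}$. We take $T=(x_2,-x_1)$ and $O=D\cap\{x_2>0\}$.
\end{enumerate}
Write $Tw=T\cdot\nabla w$. In both cases $G\cap D\subset O$. By Propositions \ref{rotation} and \ref{translation}, $Tw\geq0$ in $O$ and $Tw>0$ in $O\setminus Z(w)$. The same is true for $\tilde w$.

{\bf Step 1.} The continuous vector field
\[J[w]=(Tw)\,\sigma-\big(L(\nabla w)-F(w)\big)T\]
is divergence free in $D$.

Indeed, by \eqref{weak}, $w$ minimizes the convex functional $\varphi\mapsto\int_DL(\nabla\varphi)-f(w)\varphi$. Compare $w$ with $w(x+sY(x))$, where $Y\in C_c^\infty(D;\mathbb{R}^2)$, and differentiate at $s=0$, after a change of variables in the first term. This gives
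\[\int_D\sum_{i,j}\sigma_iw_j\,\partial_iY_j-\big(L(\nabla w)-F(w)\big)\div Y=0.\]
Take $Y=\eta T$ with $\eta\in C_c^\infty(D)$. Since $DT$ is antisymmetric and $\sigma$ is parallel to $\nabla w$, we get $\int_DJ[w]\cdot\nabla\eta=0$, as claimed.

As $\sigma\cdot\nu=0$ on $\partial D$, it follows that
\begin{equation}\label{conservation}
\int_DJ[w]\cdot\nabla\eta=0\quad\text{for every Lipschitz }\eta\text{ with }\eta\,T\cdot\nu=0\text{ on }\partial D.
\end{equation}
The same holds for $\tilde w$.

{\bf Step 2.} Put
\[\eta_\varepsilon=\min\{z/\varepsilon,1\}\,1_G,\qquad G_\varepsilon=G\cap\{z<\varepsilon\}.\]
The function $\eta_\varepsilon$ is Lipschitz. It is admissible in \eqref{conservation}, because it vanishes on $\partial D$ in case (a), and $T\cdot\nu=0$ in case (b). Expanding the products, we find
\[\big(J[w]-J[\tilde w]\big)\cdot\nabla z=(Tw)E(\nabla\tilde w,\nabla w)+(T\tilde w)E(\nabla w,\nabla\tilde w)+\big(F(w)-F(\tilde w)\big)Tz.\]
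On $G_\varepsilon$ the last term is bounded by $C\varepsilon$. Moreover $|G_\varepsilon|\to0$ as $\varepsilon\to0$. Hence \eqref{conservation} implies
\begin{equation}\label{key}
\lim_{\varepsilon\to0}\frac1\varepsilon\int_{G_\varepsilon}(Tw)E(\nabla\tilde w,\nabla w)+(T\tilde w)E(\nabla w,\nabla\tilde w)=0.
\end{equation}
Both terms in the integrand are nonnegative.

{\bf Step 3.} There is a point $y\in\partial G\cap O$ at which $\nabla w$ or $\nabla\tilde w$ is nonzero. Otherwise Lemma \ref{flux}, applied to $w$ and to $\tilde w$ with $U=G\cap D$, would give $\int_Gf(w)-f(\tilde w)=0$. This is impossible, since $w>\tilde w$ in $G$.

So in a small ball $B'\subset O$ centered at $y$, one of $Tw$ and $T\tilde w$ is bounded below by a positive constant. In $B'$ the matrix $M$ of \eqref{difference}, with $\bar w=\tilde w$, is bounded and uniformly elliptic. By \eqref{excess} and \eqref{key},
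\begin{equation}\label{no flux}
\lim_{\varepsilon\to0}\frac1\varepsilon\int_{G_\varepsilon\cap B'}|\nabla z|^2=0.
\end{equation}
Test \eqref{difference} with $\varphi\eta_\varepsilon$, where $0\leq\varphi\in C_c^\infty(B')$:
\[\int\eta_\varepsilon M\nabla z\cdot\nabla\varphi+\frac1\varepsilon\int_{G_\varepsilon}\varphi\,M\nabla z\cdot\nabla z=\int\big(f(w)-f(\tilde w)\big)\varphi\eta_\varepsilon\geq0.\]
Letting $\varepsilon\to0$ and using \eqref{no flux}, we see that the nonnegative Lipschitz function $\zeta=z1_G$ satisfies $-\div(M\nabla\zeta)\geq0$ in $B'$. Since $\zeta(y)=0$, Theorem \ref{known 2}(i) gives $\zeta\equiv0$ in $B'$. This contradicts $y\in\partial G$.
\end{proof}

\subsection{Sliding by constant factors}

For multiplication by constants, the integral version of sliding is the Picone type argument used to prove that the first Dirichlet eigenvalue is simple (see \cite{Lin}).

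\begin{lem}\label{Picone}
Let $u$ and $v$ be eigenfunctions, and let $G$ be a component of $\{u>v\}$ in $\overline D$. If $v\geq0$ in $G$, then $G\cap D=D\cap\{u>0\}$, and $v=\kappa u$ in $G$ for some constant $\kappa\in[0,1)$.
\end{lem}

\begin{proof}
The set $G\cap D$ is connected. By Theorem \ref{known 1}(iii), either $v\equiv0$ on it, and we take $\kappa=0$, or $v>0$ on it.

In the second case put $\alpha=u+\varepsilon$ and $\beta=v+\varepsilon$. Test the equation of $u$ with $(\alpha^p-\beta^p)\alpha^{1-p}1_G$, test the equation of $v$ with $(\alpha^p-\beta^p)\beta^{1-p}1_G$, and subtract. Both test functions are Lipschitz. We get
\begin{multline*}
p\int_G\alpha^pE(\nabla\log\alpha,\nabla\log\beta)+\beta^pE(\nabla\log\beta,\nabla\log\alpha)\\
=\mu\int_G\left[\Big(\frac u\alpha\Big)^{p-1}-\Big(\frac v\beta\Big)^{p-1}\right](\alpha^p-\beta^p).
\end{multline*}
As $\varepsilon\to0$, the right hand side tends to $0$ by dominated convergence. By Fatou's lemma and \eqref{excess}, $\nabla\log u=\nabla\log v$ in $G\cap D$. So $v=\kappa u$ in $G$ with $0<\kappa<1$.

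In either case $u=v=\kappa u$ on $\partial G\cap D$, so $u=0$ there. Thus $G\cap D$ is a component of $D\cap\{u>0\}$, and this set is connected by Lemma \ref{nodal}.
\end{proof}

\begin{prop}\label{vertical}
Every nodal domain of $z$ meets $\{x_1=0\}$.
\end{prop}

\begin{proof}
Assume that a nodal domain $G$, on which $z>0$, does not meet this line. Since $z$ is even in $x_1$, we may assume $G\subset\{x_1>0\}$.

{\bf Claim.} $\tilde w\geq0$ in $G$.

Suppose $\tilde w(r,\theta_0)<0$ at a point of $G$. We treat the case $0\leq\theta_0<\pi/2$; negative $\theta_0$ is symmetric. Then $w(r,\pi-\theta_0)>0$, so by Proposition \ref{rotation}, $w(r,\theta)>0$ for all $\theta\in[0,\pi-\theta_0]$. Therefore
\[z(r,\theta)=w(r,\theta)+w(r,\pi-\theta)>0\qquad\text{for }\theta_0\leq\theta\leq\pi/2.\]
This arc lies in $G$ and ends on $\{x_1=0\}$, a contradiction. The claim is proved.

By Lemma \ref{Picone}, $D\cap\{w>0\}\subset\{x_1>0\}$. So the two terms of
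\[W(x)=w^+(x_1,x_2)-w^+(-x_1,x_2)\]
are nonzero on disjoint sets. Hence $W\in\mathcal A$ and $Q(W)=2Q(w^+)=0$, so $W$ is an eigenfunction. It equals $w$ on $\{w>0\}$, and Corollary \ref{continuation} gives $w=W$. But then $z\equiv0$, contradicting the existence of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main result}]
Assume $z\not\equiv0$. Since $\int_Df(w)=\int_Df(\tilde w)=0$ and $f$ is strictly increasing, $z$ has a positive and a negative nodal domain. Fold them into the closed quarter disc
\[K=\overline D\cap\{x_1\geq0,\ x_2\geq0\}\]
by the map $x\mapsto(|x_1|,|x_2|)$, which preserves $z$. By Propositions \ref{sliding} and \ref{vertical} we obtain two path connected subsets of $K$, on which $z$ has opposite signs, and each of which meets all three sides of $K$.

Choose a point of each set on the circular side. Call these points $P$ and $P'$, where $P$ has the smaller polar angle. Within the respective sets, join $P$ to a point $S$ of the vertical side and $P'$ to a point $S'$ of the horizontal side. The points $S',P,P',S$ are distinct and lie in this cyclic order on $\partial K$. So the two paths intersect, which is impossible.

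Thus $w=\tilde w$, that is, $w$ is odd in $x_1$. The evenness in $x_2$ and the inequality $w_1\geq0$ were proved in Propositions \ref{rotation} and \ref{translation}. It follows that $w\geq0$ in $D\cap\{x_1>0\}$, and $w>0$ there by Theorem \ref{known 1}(iii).

Finally, let $u\neq v$ be two eigenfunctions, both rotated into this position. After exchanging them if necessary, $\{u>v\}$ has a component contained in $\{x_1>0\}$. By Lemma \ref{Picone}, $v$ is a constant multiple of $u$ in the right half disc, and hence in $D$.
\end{proof}

\section{The isoperimetric inequality}

In this section $w$ is an eigenfunction as in Theorem \ref{main result}, so $w(-x)=-w(x)$. Following Weinberger \cite{Wein}, we extend it to $\mathbb{R}^2$ by setting $w(r,\theta)=w(1,\theta)$ for $r>1$. The extension is Lipschitz and still odd. Define
\[\ell(r)=\int_0^{2\pi}\big(|\nabla w|^p-\mu|w|^p\big)(r,\theta)\,d\theta.\]
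By the Neumann condition, $\ell$ is continuous across $r=1$. Since $Q(w)=0$,
\begin{equation}\label{zero}
\int_0^1\ell(s)s\,ds=0.
\end{equation}
When $p=2$, one shows that $\ell$ is monotone by using properties of Bessel functions. The following weaker statement is enough, and it follows from the minimality of $w$.

\begin{lem}\label{threshold}
We have $\ell(r)\geq\ell(1)$ for $0<r<1$, and $\ell(r)<\ell(1)$ for $r>1$.
\end{lem}

\begin{proof}
For $r\geq1$,
\[\ell(r)=r^{-p}\int_0^{2\pi}|w_\theta(1,\theta)|^p\,d\theta-\mu\int_0^{2\pi}|w(1,\theta)|^p\,d\theta.\]
This is strictly decreasing, because $w$ is not constant on $\partial D$.

For $0<r<1$, consider $w^r(s,\theta)=w(\min\{s,r\},\theta)$. It is odd, so $w^r\in\mathcal A$. For $s>r$,
\[|\nabla w^r(s,\theta)|=\frac{|w_\theta(r,\theta)|}{s}\leq|\nabla w(r,\theta)|.\]
Therefore
\[0\leq pQ(w^r)\leq\int_0^r\ell(s)s\,ds+\frac{1-r^2}{2}\,\ell(r).\]
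By \eqref{zero} this means
\[\ell(r)\geq m(r):=\frac{2}{1-r^2}\int_r^1\ell(s)s\,ds.\]
Hence $m'(r)=\frac{2r}{1-r^2}\big(m(r)-\ell(r)\big)\leq0$. Since $m(r)\to\ell(1)$ as $r\to1$, we conclude that $\ell(r)\geq m(r)\geq\ell(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isoperimetric}]
By scaling we may assume $|\Omega|=|D|$. Suppose $\Omega\neq D$. As $\Omega$ is a Lipschitz domain, $|\Omega\setminus D|=|D\setminus\Omega|>0$. By Lemma \ref{threshold} and \eqref{zero},
\[\int_\Omega\ell(|x|)\,dx=\int_{\Omega\setminus D}\ell(|x|)\,dx-\int_{D\setminus\Omega}\ell(|x|)\,dx<0.\]
Let $\varphi_\beta(r,\theta)=w(r,\theta+\beta)$. By Fubini's theorem,
\[\int_0^{2\pi}\left(\int_\Omega|\nabla\varphi_\beta|^p-\mu|\varphi_\beta|^p\right)d\beta=\int_\Omega\ell(|x|)\,dx<0.\]
So for some $\beta$ we have $\int_\Omega|\nabla\varphi_\beta|^p<\mu\int_\Omega|\varphi_\beta|^p$. Since $\varphi_\beta$ is odd and $\Omega=-\Omega$, this function satisfies the constraint in \eqref{min}. Hence $\mu_p(\Omega)<\mu=\mu_p(D)$.
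\end{proof}

\end{document}
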